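\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Ancient solutions of gradient systems]
{A Liouville-type theorem for ancient solutions of the parabolic Gross--Pitaevskii system and of general gradient systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Liouville-type theorem for ancient solutions of systems
$$\partial_tU-\Delta U=\nabla G(U),\qquad U=(u_1,\dots,u_m),$$
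where $G$ is homogeneous of degree $p+1$ and smooth away from the origin. If $(N-2)p\le N+2$, then every ancient solution obeying the type~I bound is independent of the space variable. Merle and Zaag established this property for $G(U)=|U|^{p+1}$. Here $G$ needs no sign, symmetry or nondegeneracy, and the range of $p$ is optimal. For the cooperative parabolic Gross--Pitaevskii system, with any Sobolev subcritical power, we deduce that all nonnegative ancient solutions are independent of the space variable. As applications, we show that every blow-up solution of a subcritical Cauchy problem follows the ODE $U'=\nabla G(U)$ wherever it is large, and we obtain universal and supercritical versions of this statement.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with parabolic gradient systems
\begin{equation}\label{sys}
\partial_tU-\Delta U=F(U),\qquad F=\nabla G,
\end{equation}
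where $U=(u_1,\dots,u_m)$, $m\ge1$, $x\in\R^N$, and, for some $p>1$,
\begin{equation}\label{hom}
G(\lambda U)=\lambda^{p+1}G(U)\quad\text{for all }\lambda\ge0,\ U\in\R^m .
\end{equation}
Solutions are classical. A solution is \emph{entire} if it is defined in $\R^N\times\R$, \emph{ancient} if it is defined in $\R^N\times(-\infty,T)$ for some $T\in\R$, and \emph{flat} if it does not depend on $x$. We set
$$\alpha=\frac1{p-1},\qquad p_S=\begin{cases}\frac{N+2}{N-2}&\text{if }N\ge3,\\ \infty&\text{if }N=1,2.\end{cases}$$

The model case is
\begin{equation}\label{GP}
\partial_tu_i-\Delta u_i=\sum_{j=1}^m\beta_{ij}u_i^ru_j^{r+1},\qquad i=1,\dots,m,
\end{equation}
with $r>0$ and $\beta_{ij}=\beta_{ji}$. For nonnegative solutions it corresponds to $p=2r+1$ and $G=\frac1{p+1}\sum\beta_{ij}|u_i|^{r+1}|u_j|^{r+1}$. It is called cooperative when
\begin{equation}\label{coop}
\beta_{ij}\ge0\ \text{ and }\ \beta_{ii}>0\quad\text{for all }i,j.
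\end{equation}
The cubic case $r=1$ is the parabolic Gross--Pitaevskii system. In this case $G$ is a polynomial, also when the $u_i$ are allowed to take complex values.

Two Liouville-type theorems underlie the subcritical blow-up theory of the scalar equation $u_t-\Delta u=u^p$. The first excludes positive entire solutions, and it determines the \emph{size} of singular solutions. Its counterpart for \eqref{GP}--\eqref{coop} is now known. It was proved by Quittner \cite{Q16} for $N\le2$, and by Phan and Souplet \cite{PS}, using the method of \cite{BV}, for $p<N(N+2)/(N-1)^2$. Quittner \cite{Q21,Q22} then reached the optimal range $p<p_S$ for a large class of gradient systems, by reduction to elliptic results such as \cite{RZ}. The paper \cite{GWY} covers \eqref{GP}--\eqref{coop} for $N\ge3$ and all $r>0$ with $p<p_S$. By the doubling method of \cite{PQS}, these theorems give the type~I bound
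\begin{equation}\label{typeI}
|U(x,t)|\le K(T-t)^{-\alpha}
\end{equation}
for nonnegative ancient solutions.

The second theorem, due to Merle and Zaag, states that ancient solutions satisfying \eqref{typeI} are flat. It determines the \emph{behavior} of singular solutions, since it implies that diffusion is negligible wherever the solution is large. To our knowledge, for semilinear heat equations and systems it has been proved in the following situations:
\begin{itemize}
\item nonnegative solutions of the scalar equation \cite{MZ98};
\item the isotropic system $G=|U|^{p+1}$ \cite{MZ00}, which contains the Gross--Pitaevskii system only when all $\beta_{ij}$ are equal (cf.\ \cite[Remark~2.1(d)]{PS});
\item certain small perturbations of these two cases \cite{Z01,NZ}.
\end{itemize}

These proofs linearize the equation in similarity variables around a constant steady state, and then follow the unstable and neutral modes one at a time. The eigenvalues have the form $\nu-n/2$, with $n=0,1,\dots$, and in the isotropic case $\nu\in\{0,1\}$. For general $G$, the numbers $\nu$ are arbitrary. For instance, take $r=1$, $m=2$, $\beta_{11}=\beta_{22}=1$ and $\beta_{12}=b>0$. Then the values $\nu=(b-1)/2$ and $\nu=(1-b)/(1+b)$ both occur, so that new unstable modes depending on $x$ appear when $b>2$ or $b<1/3$. In general there are also resonances, degenerate continua of steady states, and orbits connecting them.

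We shall prove that none of these modes produces a non-flat ancient solution. Thus the theorem of Merle and Zaag holds for all gradient systems with $G$ smooth away from the origin. The proof does not depend on the location of the eigenvalues.

\section{Liouville type results}

Our main result is the following.

\begin{theorem}\label{th1}
Let $p>1$ satisfy $p\le p_S$, and let $G\in C^\infty(\R^m\setminus\{0\})$ satisfy \eqref{hom}. Then every ancient solution of \eqref{sys} which satisfies \eqref{typeI} for some $K>0$ is flat.
\end{theorem}

For nonnegative solutions of the cooperative system, neither the bound nor the smoothness of $G$ is needed.

\begin{theorem}\label{th2}
Let $r>0$ and $p=2r+1<p_S$, and let the symmetric matrix $(\beta_{ij})$ satisfy \eqref{coop}. Then every nonnegative ancient solution of \eqref{GP} is flat.
\end{theorem}

\begin{remark}\label{rem1}
a) Theorem~\ref{th1} applies to the Gross--Pitaevskii system for $N\le4$, with real or complex components and any real symmetric matrix $(\beta_{ij})$.

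\smallskip
b) Both ranges of $p$ are optimal. For $p\ge p_S$, system \eqref{GP} has nonconstant nonnegative steady states. For $p>p_S$, the scalar equation has non-flat backward self-similar solutions with bounded profile. Indeed, let $d\le N$ be the least dimension in which $p$ is supercritical. Then $p$ lies below the Joseph--Lundgren exponent of $\R^d$, and one can use the solutions of \cite{Le,BQ} in $\R^d$.

\smallskip
c) For solutions which change sign, \eqref{typeI} cannot be dropped, because of the periodic solutions of $-u''=|u|^{p-1}u$.

\smallskip
d) The gradient structure cannot be dropped either. If $b>2$, the system $u_t-\Delta u=u^3$, $v_t-\Delta v=bu^2v-v^3$ has the non-flat solution
$$u=(-2t)^{-1/2},\qquad v=(-t)^{-1/2}\varphi(x_1/\sqrt{-t}).$$
Here $\varphi$ is the odd extension of a minimizer of $\int_0^\infty(2\varphi'^2-(b-1)\varphi^2+\varphi^4)e^{-y^2/4}dy$ subject to $\varphi(0)=0$. This minimizer is bounded, and it is nonzero because $b>2$.

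\smallskip
e) We do not treat unequal diffusion coefficients or boundary points.
\end{remark}

Theorem~\ref{th1} is deduced from a rigidity theorem which holds for all $p>1$. We write $d\gamma=(4\pi)^{-N/2}e^{-|y|^2/4}dy$.

\begin{theorem}\label{th3}
Let $p>1$ and $K>0$, and let $G\in C^\infty(\R^m\setminus\{0\})$ satisfy \eqref{hom}. There exists $\eta=\eta(N,G,K)>0$ such that every ancient solution of \eqref{sys} which satisfies \eqref{typeI} and
$$\liminf_{t\to-\infty}\ (T-t)^{2\alpha+1}\int_{\R^N}\bigl|\nabla U(y\sqrt{T-t},t)\bigr|^2d\gamma(y)<\eta^2$$
is flat.
\end{theorem}

To prove it, we rescale a non-flat solution at the largest scale on which it is nearly flat. At this scale diffusion disappears, and the limit is a smooth family of ODE solutions. As none of them blows up before time $T$, the modulus of the limit has a maximum at the origin, with nonzero Hessian. A time-dependent Pohozaev identity then shows that such a Hessian cannot build up from $t=-\infty$.

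The similarity variables, the weighted energy and the stationary Pohozaev identity come from Giga and Kohn \cite{GK85,GK87}. The idea of contradicting non-flatness by an early blow-up at a distant point is due to Merle and Zaag \cite{MZ98}. Working at the largest scale of closeness to a model solution is reminiscent of the cylindrical scale of \cite{CM} in mean curvature flow.

The paper is organized as follows. Section~3 states the applications. Theorems~\ref{th1} and~\ref{th3} are proved in Section~4, and Theorem~\ref{th2} in Section~5. Section~6 contains the proofs of the applications.

\section{Applications of Liouville-type results}

In Propositions~\ref{pr1} and~\ref{pr3}, $G\in C^\infty(\R^m\setminus\{0\})$ satisfies \eqref{hom}, and $U$ is a solution of \eqref{sys} in $\R^N\times(0,T)$, with $T<\infty$, which is bounded in $\R^N\times(0,T')$ for each $T'<T$.

\begin{proposition}\label{pr1}
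Assume $1<p<p_S$. Then \eqref{typeI} holds in $\R^N\times(0,T)$ for some $K$. Moreover, for each $\eps>0$ there exists $C_\eps$ such that
\begin{equation}\label{ODE}
|\partial_tU-F(U)|\le\eps|U|^p+C_\eps
\end{equation}
in $\R^N\times[T/2,T)$.
\end{proposition}

The main assertion here is \eqref{ODE}. For the type~I bound in the scalar case, see \cite{GK87,GMS}, and \cite{MTZ} for non-convex domains. For the cooperative system, the ODE approximation is universal.

\begin{proposition}\label{pr2}
Under the assumptions of Theorem~\ref{th2}, for each $\eps>0$ there exists $C_\eps=C(\eps,N,r,(\beta_{ij}))$ with the following property. For any domain $\Omega\subset\R^N$ and any $T>0$, every nonnegative solution of \eqref{GP} in $\Omega\times(0,T)$ satisfies
$$|\partial_tU-F(U)|\le\eps|U|^p+C_\eps\bigl(t^{-p\alpha}+\dist^{-2p\alpha}(x,\partial\Omega)\bigr)\quad\text{in }\Omega\times(0,T).$$
\end{proposition}

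Note that the right-hand side contains no term in $T-t$. Finally, for arbitrary $p$, a single constant blow-up limit governs a whole neighborhood of the singularity. This is an analogue, for type~I solutions, of the mean convex neighborhood theorem of \cite{CHH}.

\begin{proposition}\label{pr3}
Let $p>1$ and assume \eqref{typeI} in $\R^N\times(0,T)$. Suppose that, for some $a\in\R^N$ and some sequence $t_n\to T$, the functions
$$y\mapsto(T-t_n)^\alpha U(a+y\sqrt{T-t_n},t_n)$$
converge locally uniformly to a constant. Then there exists $\rho>0$ such that, for each $\eps>0$, \eqref{ODE} holds in $B_\rho(a)\times[T/2,T)$ for some $C_\eps$.
\end{proposition}

\begin{remark}
If $G>0$ away from the origin, then \eqref{ODE} and $U\cdot F(U)=(p+1)G(U)$ give $c|U|^p\le\partial_t|U|\le C|U|^p$ wherever $|U|$ is large enough. Hence, at each $x$, the modulus of the solution increases in time once it has exceeded a fixed level.
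\end{remark}

\section{Proof of Theorems~\ref{th1} and \ref{th3}}

In view of Section~5, we assume for now only \eqref{hom} and that $F$ is locally H\"older continuous. Then $|F(U)|\le C_0|U|^p$, and
\begin{equation}\label{kato}
\partial_t|U|-\Delta|U|\le C_0|U|^p\quad\text{wherever }U\ne0.
\end{equation}
Fix $\theta_0>0$ such that $C_0(2^\alpha\theta_0)^{p-1}\le\alpha/2$. For any solution $U$ and any $t_1<0$,
\begin{equation}\label{small}
|U|\le\theta_0(-t)^{-\alpha}\text{ in }\R^N\times(-\infty,t_1]\ \Longrightarrow\ U=0\text{ there}.
\end{equation}
Indeed, by the maximum principle, $(-t)^{\alpha/2}\|U(t)\|_\infty$ is then nonincreasing, and it tends to $0$ as $t\to-\infty$.

Take $T=0$ and set $w(y,s)=(-t)^\alpha U(y\sqrt{-t},t)$, $s=-\log(-t)$. Then
\begin{equation}\label{w}
w_s=\cL w+f(w),\qquad \cL=\Delta-\tfrac12y\cdot\nabla,
\end{equation}
where $f=\nabla\Phi$ and $\Phi(\xi)=G(\xi)-\frac\alpha2|\xi|^2$. Euler's identity reads
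\begin{equation}\label{euler}
\xi\cdot f(\xi)=(p+1)\Phi(\xi)+\tfrac12|\xi|^2.
\end{equation}
Let $\cS_K$ be the set of solutions of \eqref{w} in $\R^N\times\R$ with $|w|\le K$. By parabolic estimates for $U$, this set is compact in $C^{2,1}_{loc}$, and $\nabla w,\nabla^2w$ are bounded uniformly on it. It is invariant under shifts in $s$ and under $w\mapsto w(y+y_0e^{s/2},s)$.

In this section, $\int$ without limits denotes the integral over $\R^N$ with respect to $\gamma$, the norm of $L^2(\gamma)$ is $\|\cdot\|$, and $\bar v=\int v$. Let $h=(|y|^2-2N)/4$. We shall use the standard facts
\begin{gather*}
\cL h=-h,\qquad \int\Delta v=\int hv=\tfrac12\int y\cdot\nabla v,\\
\|v-\bar v\|^2\le2\|\nabla v\|^2\le4\|\cL v\|^2,\qquad \||y|v\|\le C(\|v\|+\|\nabla v\|).
\end{gather*}
Define the following functions of $s$:
$$\delta=\|\nabla w\|,\quad E=\tfrac12\delta^2-\int\Phi(w),\quad I=\|w\|^2,\quad A=\int h|w|^2=\int\Delta|w|^2.$$

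\begin{lemma}\label{lem1}
Let $w\in\cS_K$. Then
\begin{gather}
E'=-\|w_s\|^2,\qquad I'=I-2(p+1)E+(p-1)\delta^2,\label{EI}\\
A'=(p+1)\int w_s\cdot(y\cdot\nabla)w+(p+1)\delta^2+(p-1)\int h|\nabla w|^2.\label{poho}
\end{gather}
Moreover, setting $E_-=\lim_{s\to-\infty}E(s)$, we have
\begin{equation}\label{key}
\int|w(y_0+y,s)|^2\,d\gamma(y)\le2(p+1)E_-\quad\text{for all }y_0\in\R^N,\ s\in\R.
\end{equation}
\end{lemma}

\begin{proof}
We get \eqref{EI} by multiplying \eqref{w} by $w_s$ and by $w$, and using \eqref{euler}. From $2w\cdot\cL w=\cL|w|^2-2|\nabla w|^2$, $\cL h=-h$ and \eqref{euler}, we obtain
$$A'=-2\int h|\nabla w|^2+2(p+1)\int h\Phi(w).$$
Now $2\int h\Phi(w)=\int(w_s-\cL w)\cdot(y\cdot\nabla)w$, and an integration by parts gives
\begin{equation}\label{rellich}
-\int\cL w\cdot(y\cdot\nabla)w=\delta^2+\int h|\nabla w|^2.
\end{equation}
This proves \eqref{poho}.

If $I(s_0)>2(p+1)E(s_0)$ for some $s_0$, then $I$ grows exponentially for $s>s_0$ by \eqref{EI}. Since $I$ is bounded, we deduce that
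\begin{equation}\label{IE}
I\le2(p+1)E.
\end{equation}
The solution $w(y+y_0e^{s/2},s)$ has the same limit energy $E_-$ as $w$, because $e^{s/2}\to0$ as $s\to-\infty$. Applying \eqref{IE} to these solutions yields \eqref{key}.
\end{proof}

\begin{lemma}\label{lem2}
Let $w\in\cS_K$, and let $\cA$ be the set of limit points of $w(\cdot,s)$ in $C^2_{loc}$ as $s\to-\infty$.

(i) $\cA$ is nonempty, compact and connected, and it consists of steady states of \eqref{w} with energy $E_-$.

(ii) If $p\le p_S$, then all elements of $\cA$ are constant.

(iii) There exists $c_0=c_0(N,G,K)>0$ such that $E_-\ge c_0$, unless $w\equiv0$.
\end{lemma}

\begin{proof}
Assertion (i) follows from compactness and \eqref{EI}. For a steady state, \eqref{poho} is the identity of \cite{GK85},
$$\int\Bigl(p+1-\frac{N(p-1)}2+\frac{p-1}4|y|^2\Bigr)|\nabla w|^2=0,$$
whence (ii). If $E_-$ is small, then \eqref{key} and the gradient bound give $|w|\le\theta_0$ everywhere, so (iii) follows from \eqref{small}.
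\end{proof}

The core of the proof is the next statement.

\begin{proposition}\label{core}
Let $K>0$ and let $Z\subset\R^m$ be a compact set, in a neighborhood of which $G$ is $C^\infty$. There exists $\eta_*>0$ with the following property. If $w\in\cS_K$ satisfies
$$\bar w(s)\in Z\ \text{ and }\ \delta(s)\le\eta_*\ \text{ for all }s\le0,\qquad \int_{-\infty}^0\|w_s\|^2ds\le\eta_*,$$
then $\nabla w=0$ for $s\le0$.
\end{proposition}

From now on, constants may depend on $N,G,K,Z$. We first show that a small oscillation on a large ball forces derivative bounds at the scale of that ball.

\begin{lemma}\label{lem3}
There exist $\eps\in(0,1)$ and $C>0$ such that the following holds. Let $w\in\cS_K$ and $R\ge1$ satisfy
\begin{equation}\label{osc}
\dist(w(0,s),Z)\le\eps,\quad |w(y,s)-w(0,s)|\le\eps\qquad\text{for }|y|\le R,\ s\le0.
\end{equation}
Then $|\nabla^iw(y,s)|\le C(R-|y|)^{-i}$ for $|y|<R$, $s\le0$ and $1\le i\le4$.
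\end{lemma}

\begin{proof}
Fix $d\in(0,1)$ such that $G$ is smooth near the closed $3d$-neighborhood $Z'$ of $Z$. Fix an integer $k\ge4$ with $k/2\ge3+\max_{Z'}|Df|$, and let $\eps\le d$. By uniform continuity and interior estimates for $U$, the spatial derivatives of $w$ of any given order are bounded in $\overline B_R\times(-\infty,0]$, independently of $w,R,\eps$. Set
$$\zeta=R-|y|^2/R,\qquad \cN=\sup_{B_R\times(-\infty,0]}\zeta^k|\nabla^kw|<\infty.$$
In $B_R$ we have
$$R-|y|\le\zeta\le2(R-|y|),\quad|\nabla\zeta|\le2,\quad|\Delta\zeta|\le2N/\zeta,\quad y\cdot\nabla\zeta\le0.$$
The interpolation inequality for $w-w(0,s)$ in the ball of center $y$ and radius $(R-|y|)/2$ gives
\begin{equation}\label{interp}
\zeta^i|\nabla^iw|\le C\eps^{1-i/k}(\cN+\eps)^{i/k},\qquad1\le i\le k.
\end{equation}

The tensor $Y=\nabla^kw$ solves
$$Y_s=\cL Y-\tfrac k2Y+Df(w)Y+Q.$$
Here $Q$ is a sum of products, with bounded coefficients, of at least two derivatives of $w$ whose orders add up to $k$. By \eqref{interp}, $\zeta^k|Q|\le C_1\eps(\cN+1)$, with $C_1$ independent of $\eps$. We choose $\eps=\min(d,1/C_1)$.

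Let $\Psi=\zeta^{2k}|Y|^2$. At a point where $\Psi>0$ and $\nabla\Psi=0$, the properties of $\zeta$ and the choice of $k$ yield
$$\Psi_s-\cL\Psi\le(-6+C\zeta^{-2})\Psi+2(\cN+1)\Psi^{1/2}.$$
For $\theta\in(0,1)$, the function $e^{\theta s}\Psi$ attains its maximum over $\overline B_R\times(-\infty,0]$. If the maximum is positive, then $\Psi_s-\cL\Psi\ge-\Psi$ at the maximum point. If $C\zeta^{-2}\le1$ at this point, we obtain $\Psi^{1/2}\le(\cN+1)/2$ there. Otherwise $\zeta$, and hence $\Psi$, is bounded there by a constant. Letting $\theta\to0$, we get $\cN\le\max\{C,(\cN+1)/2\}$. Thus $\cN\le C$, and we conclude by \eqref{interp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}]
Assume for contradiction that there are $w_j\in\cS_K$ which satisfy the assumptions with $\eta_*=1/j$, and such that $\nabla w_j\not\equiv0$ in $\R^N\times(-\infty,0]$. We pass to subsequences without further notice.

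\smallskip
{\bf Step 1.} {\it The scale of flatness.}
Since $\nabla^2w_j$ is bounded, $\nabla w_j\to0$ uniformly in $B_R\times(-\infty,0]$ for each $R$. In particular, $w_j(0,s)-\bar w_j(s)\to0$ uniformly for $s\le0$. The functions $\bar w_j'=\int f(w_j)$ are uniformly equicontinuous and tend to $0$ in $L^2(-\infty,0)$. Therefore
\begin{equation}\label{slow}
\sup_{s\le0}\bigl(|\bar w_j'|+|f(\bar w_j)|\bigr)\to0.
\end{equation}

Let $R_j$ be the supremum of the radii for which $w_j$ satisfies \eqref{osc}. Then $R_j\to\infty$. Moreover $R_j<\infty$, since otherwise Lemma~\ref{lem3} would give $\nabla w_j=0$ for $s\le0$. As $R_j$ is maximal and $\nabla w_j$ is bounded, there exist $|y_j|\le R_j$ and $s_j\le0$ such that
\begin{equation}\label{nontriv}
|w_j(y_j,s_j)-w_j(0,s_j)|\ge\eps/2.
\end{equation}
After a shift in time, we may assume $s_j=0$. The assumptions of the proposition, as well as \eqref{osc} with $R=R_j$, remain valid.

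\smallskip
{\bf Step 2.} {\it The limiting family of ODE solutions.}
Let $W_j(z,s)=w_j(R_jz,s)$. Then
$$\partial_sW_j+\tfrac12z\cdot\nabla W_j=R_j^{-2}\Delta W_j+f(W_j).$$
By Lemma~\ref{lem3}, $W_j$ converges locally uniformly in $B_1\times(-\infty,0]$, together with its spatial derivatives of order at most $3$, to a solution of
$$W_s+\tfrac12z\cdot\nabla W=f(W).$$
These derivatives of $W$ are bounded in $B_{1/2}\times(-\infty,0]$. By \eqref{slow}, $W(0,s)$ is a constant $\xi\in Z$ with $f(\xi)=0$.

The energy of $w_j$ at $s=0$ tends to $-\Phi(\xi)$. So does its limit energy at $s=-\infty$, since the difference is at most $1/j$. By \eqref{euler}, $-2(p+1)\Phi(\xi)=|\xi|^2$. Using \eqref{key} with $y_0=R_jz$, we thus obtain
$$n:=|\xi|^2-|W|^2\ge0,\qquad n(0,s)=0.$$
We claim that
\begin{equation}\label{claim}
\Delta n(0,s_0)>0\quad\text{for some }s_0\le0.
\end{equation}

If not, then $\nabla n(0,s)$ and the nonnegative matrix $\nabla^2n(0,s)$ vanish for all $s\le0$. Hence $n\le C|z|^3$ in $B_{1/2}\times(-\infty,0]$. Let $z_*=\lim y_j/R_j$ and, for $s<0$, set
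$$V(s)=W(e^{s/2}z_*,s),\qquad n_*(s)=n(e^{s/2}z_*,s).$$
Then $V'=\nabla\Phi(V)$ and $V(-\infty)=\xi$, so that $\Phi(V)\ge\Phi(\xi)$. By \eqref{euler},
$$(e^{-s}n_*)'=-2(p+1)e^{-s}\bigl(\Phi(V)-\Phi(\xi)\bigr)\le0.$$
On the other hand, $e^{-s}n_*$ is nonnegative, and it is $O(e^{s/2})$ as $s\to-\infty$. Therefore $n_*\equiv0$. This gives $\Phi(V)\equiv\Phi(\xi)$, hence $V\equiv\xi$.

Now the functions $V_j(s)=w_j(e^{s/2}y_j,s)$ converge to $V$ for $s<0$. They are uniformly Lipschitz, since $V_j'$ is the value of $\Delta w_j+f(w_j)$ at $(e^{s/2}y_j,s)$. Thus $V_j(0)\to\xi$, which contradicts \eqref{nontriv}. This proves \eqref{claim}.

\smallskip
{\bf Step 3.} {\it A differential inequality.}
We now drop the index $j$. The symbol $o(1)$ refers to $j\to\infty$ and is uniform in all other variables. Set
$$P=(p+1)\delta^2-A,\qquad q=\int\Delta w=\int hw,\qquad\phi=f(\bar w).$$
We use Lemma~\ref{lem3} for $|y|\le R/2$, and the global $C^2$ bound with the decay of $\gamma$ for $|y|>R/2$. This gives, for $s\le0$,
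\begin{equation}\label{sizes}
|P|+|q|+\|\nabla^2w\|\le CR^{-2},\qquad\|\Delta w-q\|\le CR^{-3}.
\end{equation}
In the same way, $R^2A(s_0)\to-\Delta n(0,s_0)$. So, for some $c>0$ independent of $j$, we have $P(s_0)\ge2cR^{-2}$.

Let $(s_1,s_0]$, with $s_1\ge-\infty$, be the maximal interval on which $P>cR^{-2}$. Since $A=\int h(|w|^2-|\bar w|^2)$, we have $P\le C\delta$. Hence
\begin{equation}\label{lower}
R^{-2}\le C\delta\quad\text{on }(s_1,s_0].
\end{equation}

We insert $(y\cdot\nabla)w=2\Delta w-2\cL w$ into \eqref{poho} and \eqref{rellich}. Using also $(\delta^2)'=-2\int w_s\cdot\cL w$, we find
\begin{gather*}
P'=-(p+1)\delta^2-(p-1)\int h|\nabla w|^2-2(p+1)\int w_s\cdot\Delta w,\\
\int h|\nabla w|^2=2\|\cL w\|^2-\delta^2-2\int\cL w\cdot\Delta w\ge-2\int\cL w\cdot(\Delta w-q).
\end{gather*}
Moreover,
$$\int w_s\cdot\Delta w=\bar w'\cdot q+\int\bigl(\cL w+f(w)-\phi\bigr)\cdot(\Delta w-q).$$
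Since $f$ is smooth near $Z$ and bounded on bounded sets, and $\bar w\in Z$,
\begin{equation}\label{taylor}
|f(w)-\phi-Df(\bar w)(w-\bar w)|\le C|w-\bar w|^2.
\end{equation}
Therefore $\bar w'=\phi+O(\delta^2)$ and $\|f(w)-\phi\|\le C\delta$. On $(s_1,s_0]$ we also have $\|\cL w\|\le C(\delta+\|\nabla^2w\|)\le C\delta$ and $\|\Delta w-q\|\le CR^{-1}\delta$, by \eqref{sizes} and \eqref{lower}. Consequently,
\begin{equation}\label{Pineq}
P'\le-\bigl(p+1-o(1)\bigr)\delta^2-2(p+1)\,\phi\cdot q\quad\text{on }(s_1,s_0].
\end{equation}

\smallskip
{\bf Step 4.} {\it Estimate of the coupling term.}
Let $J=[s_2,s_0]$ be any bounded interval with $s_2\ge s_1$, and set $\Sigma=R^{-2}+\int_J\delta^2ds$. We claim that
\begin{equation}\label{coupling}
\Bigl|\int_J\phi\cdot q\,ds\Bigr|\le o(1)\Sigma.
\end{equation}
Note that $\sup_J(\delta+|\phi|+|q|)=o(1)$. Also $|\phi|\le\|w_s\|+C\delta^2$, so that
\begin{equation}\label{phi2}
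R^{-2}\int_J|\phi|^2ds\le o(1)\Sigma.
\end{equation}
Let $M=Df(\bar w)-1$, a bounded symmetric matrix. We have $q'=-q+\int hf(w)$ and $\int|h||w-\bar w|^2\le C\delta^2$. Hence \eqref{taylor} gives
$$q'=Mq+O(\delta^2),\qquad\phi'=(M+1)\phi+O(\delta^2),\qquad|M'|\le C(|\phi|+\delta^2).$$

First consider $H_1=q\cdot M^3q$. We have $(M^3)'=M'M^2+MM'M+M^2M'$ and $|Mq|^2\le|q||M^2q|$. It follows that
\begin{align*}
H_1'&\ge2|M^2q|^2-C|M'||q||M^2q|-C\delta^2|q|\\
&\ge|M^2q|^2-C|q|^2|\phi|^2-C\delta^2|q|.
\end{align*}
Since $|q|\le CR^{-2}$ and $|H_1|\le CR^{-4}$, integration and \eqref{phi2} yield
$$\int_J|M^2q|^2ds\le CR^{-2}\Sigma.$$
By the Cauchy--Schwarz inequality and \eqref{phi2} again,
\begin{equation}\label{M2}
\int_J|\phi||M^2q|\,ds\le o(1)\Sigma.
\end{equation}

Next consider $H_2=q\cdot(1-2M)\phi$. Since $(1-2M)(1+2M)=1-4M^2$, we have
$$H_2'=\phi\cdot q-4\phi\cdot M^2q+O\bigl(|q||\phi|^2+\delta^2(|q|+|\phi|)\bigr).$$
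As $|H_2|\le o(1)R^{-2}$, claim \eqref{coupling} follows by integration, using \eqref{phi2} and \eqref{M2}.

\smallskip
{\bf Step 5.} {\it Conclusion.}
By \eqref{Pineq} and \eqref{coupling}, for $j$ large,
$$P(s_0)-P(s_2)+\int_{s_2}^{s_0}\delta^2ds\le\frac c2R^{-2}.$$
If $s_1>-\infty$, we take $s_2=s_1$. Then $P(s_0)-P(s_1)\ge cR^{-2}$, a contradiction. If $s_1=-\infty$, we let $s_2\to-\infty$. The integral tends to infinity by \eqref{lower}, while $P$ is bounded, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
We have $E\le\frac12\delta^2+CI\le C(\delta^2+|\bar w|^2)$ on $\cS_K$. So there exist $\eta_0,c_1>0$ such that $E\ge c_0/2$ and $\delta\le\eta_0$ imply $|\bar w|\ge c_1$. Let $\eta_*$ be given by Proposition~\ref{core} for $Z=\{c_1\le|\xi|\le K\}$, and set $\eta=\min(\eta_0,\eta_*)$.

Let $w\not\equiv0$ correspond to a solution as in the theorem. By Lemma~\ref{lem2}, each element of $\cA$ is a steady state in $\cS_K$ with energy at least $c_0$. By Proposition~\ref{core}, it is constant as soon as its gradient has norm less than $\eta$. Thus the continuous function $\omega\mapsto\|\nabla\omega\|$ takes no value in $(0,\eta)$ on $\cA$. By assumption it takes some value less than $\eta$. Since $\cA$ is connected, this function vanishes on $\cA$.

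Hence $\delta(s)\to0$ as $s\to-\infty$, and Proposition~\ref{core} applies to $w$ after a shift in time. So $U$ is flat for all sufficiently negative $t$. As $F$ is locally Lipschitz, $U$ remains flat by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
By Lemma~\ref{lem2}(ii), $\delta(s)\to0$ as $s\to-\infty$. So Theorem~\ref{th3} applies.
\end{proof}

\section{Proof of Theorem~\ref{th2}}

{\bf Step 1.} {\it The type~I bound.}
Under the assumptions of the theorem, \eqref{GP} has no nontrivial nonnegative entire solution. See \cite{Q16} and \cite[Remark~2.1(b)]{PS} for $N\le2$, and \cite[Theorem~1.2]{GWY} for $N\ge3$. (For $r\ge1$ this also follows from \cite[Theorem~2]{Q21} and \cite{RZ}.) By the doubling argument of \cite[Theorem~3.1]{PQS}, as in \cite[Proposition~3.1]{PS}, all nonnegative solutions in $\Omega\times(t_0,T)$ therefore satisfy
\begin{equation}\label{univ}
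|U|\le C\bigl((t-t_0)^{-\alpha}+(T-t)^{-\alpha}+\dist^{-2\alpha}(x,\partial\Omega)\bigr),
\end{equation}
with $C=C(N,r,(\beta_{ij}))$. In particular, nonnegative ancient solutions satisfy \eqref{typeI}. For $r=1$ we conclude by Theorem~\ref{th1}.

For other values of $r$, the function $G$ is smooth in $(0,\infty)^m$. By Lemma~\ref{lem2}(ii), $\cA$ is a compact connected set of constant vectors. If $\cA\subset(0,\infty)^m$, then Proposition~\ref{core}, applied with a compact neighborhood $Z$ of $\cA$, shows that $U$ is flat for all sufficiently negative $t$. We shall reduce the problem to this situation.

\smallskip
{\bf Step 2.} {\it The case $r>1$.}
Each $\xi\in\cA$ satisfies $\alpha\xi_i\le C\xi_i^r$, so either $\xi_i=0$ or $\xi_i\ge c>0$. By connectedness, for each $i$, the same alternative holds throughout $\cA$. Suppose that $\xi_i=0$ on $\cA$, and let $v=w_i$. Then $Y(s):=\sup_{\sigma\le s}\|v(\sigma)\|$ tends to $0$ as $s\to-\infty$, and
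$$v_s-\cL v+\alpha v\le Cv^r\le Cv.$$
By hypercontractivity \cite{Ne}, $e^{s_*\cL}$ is bounded from $L^2(\gamma)$ to $L^{2r}(\gamma)$ for some $s_*>0$. Hence, as in \cite{HV}, $\|v(s)^r\|\le C\|v(s-s_*)\|^r$. Duhamel's formula on $(-\infty,s)$ now gives $Y\le CY^r$. So $v=0$ for $s$ sufficiently negative, and $v\equiv0$ by uniqueness.

After discarding such components, either $U\equiv0$ or $\cA$ lies in the open orthant. Since $F$ is locally Lipschitz, $U$ is flat for all $t<T$.

\smallskip
{\bf Step 3.} {\it The case $r<1$: flatness in the distant past.}
We use the following standard fact (cf.\ \cite{AE}). If $z>0$ and $z_t-\Delta z\ge cz^r$ in $\overline B_1\times[0,\tau]$, then
\begin{equation}\label{sub}
z(0,\tau)\ge c'(N,r,c,\tau)>0.
\end{equation}
To see this, let $(\lambda_1,\varphi_1)$ be the first Dirichlet eigenpair of $B_1$, with $\varphi_1(0)=1$. Compare $z$ with $\theta(t)\varphi_1$, where $\theta'=-\lambda_1\theta+c\theta^r$ and $\theta(0)>0$ is small. Then observe that $\theta(\tau)^{1-r}\ge c\lambda_1^{-1}(1-e^{-(1-r)\lambda_1\tau})$.

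By the strong maximum principle, there exist $t_i\in[-\infty,T]$ such that $u_i=0$ for $t\le t_i$ and $u_i>0$ for $t>t_i$. Call $i$ and $j$ adjacent if $\beta_{ij}>0$. Take $t_*<T$ smaller than all finite $t_i$. For $t<t_*$, the indices with $t_i=-\infty$ split into connected classes. Each class solves its own system of the form \eqref{GP}, and satisfies \eqref{typeI} with $T$ replaced by $t_*$.

Fix one class, and let $\xi$ belong to its limit set $\cA$. Then $\xi\ne0$ by Lemma~\ref{lem2}(iii), and a sequence of rescalings of this subsystem converges locally uniformly to $(-t)^{-\alpha}\xi$. If $\xi_j>0$ and $i$ is adjacent to $j$, then \eqref{sub}, applied to these rescalings in $\overline B_1\times[-2,-1]$, gives $\xi_i>0$. Hence all components of $\xi$ are positive. By Step~1, $U$ is flat for all sufficiently negative $t$.

\smallskip
{\bf Step 4.} {\it The case $r<1$: propagation of flatness.}
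Suppose that $U$ is flat for $t\le t_0$, where $t_0<T$. Choose $\tau>0$ such that $t_0+2\tau<T$ and no $t_i$ lies in $(t_0,t_0+2\tau]$. Discard the components with $t_i>t_0$. By the maximum principle, $U(x,t)\ge U(t_0)$ for $t\ge t_0$.

Each connected class of the remaining indices contains some $i$ with $t_i<t_0$, that is, with $u_i(t_0)>0$. Indeed, otherwise the class would solve its own system with zero data at $t_0$, and would vanish by \eqref{kato}. Applying \eqref{sub} along chains of adjacent indices, we deduce that, for each $\sigma\in(0,\tau)$, all remaining components have a positive infimum in $\R^N\times[t_0+\sigma,t_0+2\tau]$.

Fix $e\in\R^N$ and let $d(x,t)=U(x+e,t)-U(x,t+\sigma)$ for $t\in[t_0,t_0+\tau]$. The $F_i$ are nondecreasing in each variable, and Lipschitz on compact subsets of the open orthant. Therefore
$$\partial_td_i-\Delta d_i\le C\sum_j(d_j)_+.$$
Since $d\le0$ at $t=t_0$, the maximum principle gives $d\le0$. Letting $\sigma\to0$, we get $U(x+e,t)\le U(x,t)$ for all $x$ and $e$. So $U$ is flat up to time $t_0+\tau$, and the theorem follows. \qed

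\section{Proof of Propositions~\ref{pr1}--\ref{pr3}}

We write $Q_\rho(x_0,t_0)=B_\rho(x_0)\times(t_0-\rho^2,t_0]$ and $Q_\rho=Q_\rho(0,0)$. The passage from the Liouville property to \eqref{ODE} follows the scheme of \cite{MZ98,MZ00}. The first lemma is a form of the nondegeneracy property of \cite{GK89}.

\begin{lemma}\label{lem4}
Let $V_j$ solve \eqref{sys} in $Q_{\rho_j}$, with $\rho_j\to\infty$ and $|V_j|\le K(-t)^{-\alpha}$. If $V_j\to0$ locally uniformly in $\R^N\times(-\infty,0)$, then $V_j\to0$ uniformly in $Q_1$.
\end{lemma}

\begin{proof}
Fix $\theta\in(0,\theta_0]$. We claim that, for $j$ large, $(-t)^\alpha|V_j|<\theta$ in the set $\{|x|\le2+(-t)^{1/4},\ -1\le t<0\}$. Otherwise, along a subsequence, equality is first reached at a point $(z_j,\tau_j)$ of this set, and $\tau_j\to0$. The functions $|\tau_j|^\alpha V_j(z_j+|\tau_j|^{1/2}x,|\tau_j|t)$ subconverge to a solution $W$ with $|W(0,-1)|=\theta$. Since $|\tau_j|^{1/2}=o(|\tau_j|^{1/4})$, we have $|W|\le\theta(-t)^{-\alpha}$ in $\R^N\times(-\infty,-1)$. This contradicts \eqref{small}.

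Now let $x_0\in B_1$ and $\chi=c(1-|x-x_0|^2)^2$. Here $c\in(0,1)$ is so small that $|\Delta\chi|+(\alpha+1)|\nabla\chi|^2/\chi\le1/2$ in $B_1(x_0)$. By the choice of $\theta_0$, the function $2^\alpha\theta(\chi-t)^{-\alpha}$ is a supersolution of $z_t-\Delta z=C_0z^p$ in $B_1(x_0)\times[-1,0)$. It dominates $|V_j|$ on the parabolic boundary. Hence $|V_j(x_0,t)|\le2^\alpha c^{-\alpha}\theta$ for $t\in[-1,0]$, and $\theta$ is arbitrary.
\end{proof}

\begin{lemma}\label{lem5}
Let $\eps>0$, and let $U_j$ solve \eqref{sys} in $Q_{\rho_j}(x_j,t_j)$, with $|U_j|\le K(t_j-t)^{-\alpha}$ and
$$|\Delta U_j(x_j,t_j)|\ge\eps|U_j(x_j,t_j)|^p+j\rho_j^{-2p\alpha}.$$
Then there exist $\lambda_j=o(\rho_j)$ such that the functions
$$V_j(x,t)=\lambda_j^{2\alpha}U_j(x_j+\lambda_jx,t_j+\lambda_j^2t)$$
satisfy $\sup_{Q_1}|V_j|=1$ for $j$ large, and subconverge in $\R^N\times(-\infty,0)$ to a non-flat solution $V$ with $|V|\le K(-t)^{-\alpha}$.
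\end{lemma}

\begin{proof}
Let $\lambda_j$ be the largest $\lambda\le\rho_j/2$ such that $|U_j|\le\lambda^{-2\alpha}$ in $Q_\lambda(x_j,t_j)$. By Schauder estimates, $|\Delta V_j(0,0)|\le C$. Hence $\lambda_j/\rho_j\to0$, and $\sup_{Q_1}|V_j|=1$ for $j$ large. A subsequence converges to a solution $V$, locally for $t<0$ and also in $C^{2,1}(\overline Q_{1/2})$. By Lemma~\ref{lem4}, $V\not\equiv0$.

If $V$ were flat, then $|V'|\le C_0|V|^p$ would give $V(0,0)\ne0$, while $\Delta V(0,0)=0$. This is incompatible with $|\Delta V_j(0,0)|\ge\eps|V_j(0,0)|^p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr1}]
For $a\in\R^N$ and $b\in[3T/4,T)$, consider the similarity variables centered at $(a,b)$, for $T/2\le t<b$. The corresponding function $w$ is bounded, so \eqref{EI} and \eqref{IE} apply. Its energy at $t=T/2$ is bounded independently of $a$ and $b$. Hence, uniformly in $a,b$ and $s$,
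\begin{equation}\label{morrey}
I(s)+\int_s^{s+1}\bigl(\delta^2+\|w_s\|^2\bigr)d\sigma\le C.
\end{equation}

Suppose that \eqref{typeI} fails for every $K$. Then there exist points $(x_j,t_j)$ such that
$$2(T-t_j)^\alpha|U(x_j,t_j)|\ge\sup_{t\le t_j}(T-t)^\alpha\|U(t)\|_\infty\to\infty.$$
Define $\lambda_j$ by $\lambda_j^{2\alpha}|U(x_j,t_j)|=1$, so that $(T-t_j)/\lambda_j^2\to\infty$. The functions $\lambda_j^{2\alpha}U(x_j+\lambda_jx,t_j+\lambda_j^2t)$ are bounded by $2$ for $t\le0$. They subconverge to a solution $V$ in $\R^N\times(-\infty,0]$ with $|V(0,0)|=1$.

For $\rho>0$, apply \eqref{morrey} with $(a,b)=(x_j,t_j+\lambda_j^2\rho^2)$ and let $j\to\infty$. With $\mu=2\alpha+1-N/2>0$, we obtain
$$\iint_{Q_\rho}\Bigl(\rho^{-2}|V|^2+|\nabla V|^2+\rho^{-2}\bigl|(\rho^2-t)V_t-\tfrac12x\cdot\nabla V-\alpha V\bigr|^2\Bigr)\le C\rho^{2-2\mu}.$$
It follows that $\iint_{Q_\rho}|V_t|^2\le C\rho^{-2\mu}$. Letting $\rho\to\infty$ gives $V_t=0$. Then $\int_{B_\rho}|\nabla V|^2dx\le C\rho^{-2\mu}$, so $V$ is constant. Finally $|V|^2\le C\rho^{-4\alpha}$, so $V=0$. This contradiction proves \eqref{typeI}.

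If \eqref{ODE} fails for some $\eps$, then Lemma~\ref{lem5}, with $U_j=U$ and $\rho_j=\sqrt T/2$, produces a non-flat ancient solution satisfying the type~I bound. This contradicts Theorem~\ref{th1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr2}]
Given $(x_0,t_0)$, let $\rho=\frac12\min\{\sqrt{t_0},\dist(x_0,\partial\Omega)\}$. By \eqref{univ}, $|U|\le K(t_0-t)^{-\alpha}$ in $Q_\rho(x_0,t_0)$, with a universal constant $K$. If the proposition fails, Lemma~\ref{lem5} thus yields a non-flat nonnegative ancient solution of \eqref{GP}. This contradicts Theorem~\ref{th2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr3}]
Let $\eta$ be given by Theorem~\ref{th3}. Let $w^x$ be the solution of \eqref{w} obtained from $U$ in the similarity variables centered at $(x,T)$, and set $\delta(x,s)=\|\nabla w^x(s)\|$. The limit set of $w^a$ as $s\to+\infty$ is connected, consists of steady states in $\cS_K$, and contains a constant. By Theorem~\ref{th3}, $\|\nabla\omega\|\notin(0,\eta)$ for each of its elements $\omega$. Hence $\delta(a,s)\to0$ as $s\to+\infty$. Fix $s_0$ such that $\delta(a,s)<\eta/4$ for $s\ge s_0$.

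We claim that, for some $\rho>0$,
\begin{equation}\label{nbhd}
\delta(x,s)<\eta/2\quad\text{for }x\in B_\rho(a),\ s\ge s_0.
\end{equation}
Otherwise there exist $x_j\to a$ and first times $s_j>s_0$ with $\delta(x_j,s_j)=\eta/2$. By continuity, $s_j\to\infty$. A subsequence of $w^{x_j}(\cdot,s_j+\cdot)$ converges to an element of $\cS_K$ for which $\delta(s)\le\delta(0)=\eta/2$ for all $s\le0$. This contradicts Theorem~\ref{th3}.

If \eqref{ODE} fails in $B_\rho(a)\times[T/2,T)$, we apply Lemma~\ref{lem5} with $x_j\in B_\rho(a)$, $t_j\to T$ and $\rho_j=\sqrt T/2$. Since $\sup_{Q_1}|V_j|=1$, the bound \eqref{typeI} shows that $(T-t_j)/\lambda_j^2$ is bounded. We may assume that it converges to some $T_\infty\ge0$. The non-flat limit $V$ then extends to $t<T_\infty$, with $|V|\le K(T_\infty-t)^{-\alpha}$. By \eqref{nbhd}, it satisfies the assumptions of Theorem~\ref{th3}, a contradiction.
\end{proof}

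\end{document}
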